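\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\title{Smooth numbers favour quadratic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integers without large prime factors are equidistributed among the reduced residue classes to a fixed modulus. Neither the size nor the sign of the discrepancy between two classes has been known, even under the generalized Riemann hypothesis (GRH).

Under GRH we obtain an asymptotic formula for this discrepancy. For every fixed $u>1$ it shows that, for a set of $x$ of natural density $1$, more of the $x^{1/u}$-smooth numbers up to $x$ are $1\bmod 4$ than $3\bmod 4$. Nothing is assumed about the multiplicities or the linear independence of zeros. With Chebyshev's weight $e^{-n/x}$ the bias holds for all large $x$, and its extent among $(\log x)^A$-smooth numbers determines exactly the zero-free half-plane of the $L$-function.
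\end{abstract}

\section{Introduction}
\subsection{Review of smooth numbers in arithmetic progressions}
Let $P(n)$ be the largest prime factor of $n$, with $P(1)=1$. We call $n$ $y$-smooth if $P(n)\le y$. Fix $q\ge3$ and write
\[
\Psi(x,y;q,a)=\#\{n\le x: P(n)\le y,\ n\equiv a\bmod q\},\qquad
\Psi(x,y;\chi)=\sum_{\substack{n\le x\\ P(n)\le y}}\chi(n),\qquad u=\frac{\log x}{\log y}.
\]
Equidistribution among the classes $a$ coprime to $q$ is known in wide ranges, by work of Fouvry and Tenenbaum \cite{FT}, Granville \cite{Granville}, Soundararajan \cite{Sound} and Harper \cite{Harper}. These results bound the discrepancy from above. Under GRH, standard methods give $\Psi(x,y;\chi)\ll x^{1/2+o(1)}$ for fixed $u$ and nonprincipal $\chi$.

We know of no main term for this character sum in the literature. The expansions of La Bret\`eche and Tenenbaum \cite{BT} apply to Dirichlet series resembling $\zeta(s)^z$ with $z\neq0$, whereas a character corresponds to $z=0$. The results of La Bret\`eche and Fiorilli \cite{BF} and of Hardy and Xu \cite{HX} concern averages, over large moduli and over the characters to a large modulus respectively.

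\subsection{Main theorem and corollary}
We ask which of $\Psi(x,y;q,a)$ and $\Psi(x,y;q,b)$ is larger, and by how much. Let $g_1(v)=1/(2v)$ for $1\le v\le2$, and $g_1(v)=0$ for all other real $v$. Put
\begin{equation}\label{eq:g}
g=\sum_{k\ge1}\frac{g_1^{*k}}{k!},
\end{equation}
where $*$ is additive convolution. Then $g(u)=1/(2u)$ on $[1,2]$. On $(2,\infty)$ the function $g$ is continuous and positive, and $g(u)\to0$ as $u\to2^+$. For $(ab,q)=1$ let
\[
D_{q,a,b}=\sum_{\substack{\chi\bmod q\\ \chi\text{ real and nonprincipal}}}(\chi(a)-\chi(b))L\left(\frac12,\chi\right).
\]

Let $\psi(y,\chi)=\sum_{n\le y}\Lambda(n)\chi(n)$. We call $y$ \emph{regular} if $|\psi(y,\chi)|\le\sqrt y(\log y)^{1/4}$ for every nonprincipal $\chi\bmod q$. All large $y$ are expected to be regular. Under GRH we have Cram\'er's estimate $\int_Y^{2Y}|\psi(y,\chi)|^2dy\ll Y^2$, proved as in \cite[Thm.~13.5]{MV}, and hence
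\begin{equation}\label{eq:irregular}
\operatorname{meas}\{y\in[Y,2Y]: y\text{ is not regular}\}\ll Y(\log Y)^{-1/2}.
\end{equation}

\begin{thm}\label{thm:main}
Fix $q\ge3$ and $\varepsilon\in(0,1/2)$. Assume GRH for the nonprincipal characters modulo $q$. There is a set $\mathcal E$ of real numbers, with
\[
\operatorname{meas}(\mathcal E\cap[1,X])\ll X\exp(-(\log\log X)^3),
\]
for which the following holds. Suppose $x\notin\mathcal E$ is large, $y$ is regular and
\[
u\in[1+\varepsilon,2]\cup[2+\varepsilon,(\log\log x)^2].
\]
Then, for $(ab,q)=1$,
\[
\Psi(x,y;q,a)-\Psi(x,y;q,b)=\frac{2g(u)\sqrt x}{\phi(q)\log y}\left(D_{q,a,b}+O\left((\log x)^{-1/3}\right)\right).
\]
\end{thm}

The set $\mathcal E$ does not depend on $y$, so $y$ may vary with $x$.

\begin{cor}\label{cor:density}
Assume GRH for the nonprincipal characters modulo $q$, and suppose $D_{q,a,b}>0$. For every fixed $u>1$, the inequality
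\[
\Psi(x,x^{1/u};q,a)>\Psi(x,x^{1/u};q,b)
\]
holds on a set of real $x$ of natural density $1$.
\end{cor}

\begin{remark}
Under GRH, $L(1/2,\chi)\ge0$ for real nonprincipal $\chi$. So if $a$ is a quadratic residue and $b$ is not, then $D_{q,a,b}>0$ unless $L(1/2,\chi)=0$ for every real $\chi$ with $\chi(b)=-1$. For $q=3$ and $q=4$, pairing consecutive nonzero terms of the Dirichlet series shows that $L(1/2,\chi)>0$. For these moduli the only hypothesis is GRH for one $L$-function.
\end{remark}

\subsection{Comparison with primes}
Primes lean towards the nonresidues, and they do so less decisively. Rubinstein and Sarnak \cite{RS} showed that $\pi(x;4,3)>\pi(x;4,1)$ on a set of logarithmic density $0.9959\ldots$, assuming GRH and the linear independence of the ordinates of the zeros. Kaczorowski \cite{Kac} proved under GRH that the opposite inequality holds on a set of positive lower density. The reason is that the zeros and the squares of primes contribute terms of the same order. For smooth numbers the zeros contribute less.

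\subsection{Related biases}
Meng \cite{Meng} found a bias of logarithmic density $1$ in the number of prime factors. Gorodetsky \cite{G1} upgraded it to natural density and proved a bias of natural density $1$ for sums of two squares. Two devices in our proof appear in these papers. The first is that the vanishing of a factor $L(s,\chi)$ damps the singularities at the zeros \cite{Meng,G1}. The second is that mean squares over $[X,2X]$ give natural densities without linear independence \cite{G1}.

In \cite{G2} Gorodetsky compared the total count of smooth numbers with de Bruijn's approximation, and found a partial bias under RH and linear independence. We split the partial Euler product as he does, and we describe one of its factors by a sharp-cutoff form of the hybrid product of Gonek, Hughes and Keating \cite{GHK}. Sinha \cite{Sinha} studied a different race, in which the residue class of $P(n)$ replaces that of $n$.

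\section{Origin of the bias and a variation}
From now on $\chi$ is a nonprincipal character modulo $q$, and $\delta_\chi$ is $1$ if $\chi$ is real and $0$ otherwise. We write
\[
s=\sigma+it,\qquad \tau=|t|+2,\qquad \ell=\log y.
\]
Nontrivial zeros $\rho$ of $L(s,\chi)$ are counted with multiplicity, and $\gamma=\Im\rho$. Implied constants may depend on $q$ and on fixed parameters such as $\varepsilon$.

\subsection{The generating function of smooth numbers}
This subsection and the next are informal. The Dirichlet series of our sum is
\begin{equation}\label{eq:split}
L(s,\chi;y)=\prod_{p\le y}\left(1-\frac{\chi(p)}{p^s}\right)^{-1}
=Z(s)\exp\bigg(\sum_{k\ge2}\ \sum_{y^{1/k}<p\le y}\frac{\chi(p)^k}{kp^{ks}}\bigg),
\end{equation}
where
\[
Z(s)=\exp\bigg(\sum_{2\le n\le y}\frac{\Lambda(n)\chi(n)}{n^s\log n}\bigg).
\]
Near $\sigma=1/2$ only $k=2$ matters in \eqref{eq:split}. That term is close to $\delta_\chi J((s-1/2)\ell)$, where
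\begin{equation}\label{eq:J}
J(z)=\int_1^2\frac{e^{-zv}}{2v}\,dv,\qquad\text{so that}\qquad e^{J(z)}-1=\int_0^\infty g(v)e^{-zv}\,dv.
\end{equation}
If $Z(s)$ could be replaced by $L(s,\chi)$, then Mellin inversion would give $2\delta_\chi L(1/2,\chi)g(u)\sqrt x/\ell$.

\subsection{Analyzing the zeros}
The saddle point of $x^se^{J((s-1/2)\ell)}$ lies at $1/2-\xi/\ell$, where $e^{2\xi}\asymp u\log 2u$. This is to the left of the critical line, so we must compare $Z$ with $L$ where the Euler product does not converge.

Each zero multiplies $Z/L$ by $\exp E_1((s-\rho)\ell)$, where $E_1(z)=\int_z^\infty e^{-w}dw/w$. Close to $\rho$ this factor can be as large as $\exp(O(e^\xi/\xi))$. However, the same zero makes $L$ smaller by a factor $\ell^{-1+o(1)}$. When $u\le(\log\log x)^2$ the gain exceeds the loss for each zero separately, so clusters of zeros do no harm.

For larger $u$ this argument would need bounds on clusters that GRH is not known to provide, and we obtain nothing for the sharp cutoff. We can go much further with a weight that suppresses the high zeros.

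\subsection{Chebyshev's weight}
Chebyshev's original assertion was that $\sum_{p>2}(-1)^{(p+1)/2}e^{-p/x}\to\infty$. Hardy and Littlewood \cite{HL} and Landau \cite{Landau} showed that it is equivalent to GRH for the nonprincipal character modulo $4$. Let
\[
F(x,y;q,a)=\sum_{\substack{P(n)\le y\\ n\equiv a\bmod q}}e^{-n/x},\qquad
F(x,y;\chi)=\sum_{P(n)\le y}\chi(n)e^{-n/x}.
\]
With this weight there are no exceptional $x$.

\begin{thm}\label{thm:abel}
Fix $q\ge3$ and $\varepsilon\in(0,1/2)$, and assume GRH for the nonprincipal characters modulo $q$. Let $a$ be a quadratic residue and $b$ a nonresidue, with $(ab,q)=1$ and $D_{q,a,b}>0$. Then $F(x,y;q,a)>F(x,y;q,b)$ for all large $x$ and all regular $y$ with
\[
(\log x)^{1+\varepsilon}\le y\le x^{1-\varepsilon},\qquad |u-2|\ge\varepsilon.
\]
\end{thm}

The next theorem involves no hypothesis and no regularity condition.

\begin{thm}\label{thm:equiv}
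Let $\chi$ be a real nonprincipal character and let $A>1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $L(s,\chi)\neq0$ for $\sigma>\frac12+\frac1{2A}$.
\item[(ii)] For every $\varepsilon>0$, we have $F(x,y;\chi)>0$ whenever $x$ is large enough and $(\log x)^{1+\varepsilon}\le y\le(\log x)^{A-\varepsilon}$.
\end{enumerate}
In particular, GRH for $\chi$ holds if and only if \textup{(ii)} holds for every $A>1$.
\end{thm}

This may be compared with Hildebrand's criterion for RH in terms of the total count of smooth numbers \cite{Hildebrand}. Theorems~\ref{thm:abel} and \ref{thm:equiv} are proved in \S\ref{sec:abel}.

\begin{remark}
The preprint \cite[Thm.~1.1]{QRH} shows that no Dirichlet $L$-function vanishes in $\sigma>7/8$. Granting it, (ii) holds unconditionally with $A=4/3$. For example, the class $1\bmod4$ then eventually leads the weighted race among $(\log x)^{5/4}$-smooth numbers for good. We use \cite{QRH} nowhere else.
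\end{remark}

\section{Preparatory lemmas}
We repeatedly use that $O(\log\tau)$ zeros satisfy $|\gamma-t|\le1$ \cite[Thm.~10.17]{MV}.

\subsection{Sums over primes}
Suppose $L(s,\chi)\neq0$ for $\sigma>\theta$, where $\theta\ge1/2$. The truncated explicit formula, applied to the vertical shift of $L$ by $t$, gives the standard bound
\begin{equation}\label{eq:twisted}
\sum_{p\le v}\chi(p)p^{-it}\log p\ll v^\theta\log^2(v\tau)\qquad(v\ge2).
\end{equation}
By partial summation,
\begin{equation}\label{eq:crude}
\sum_{p\le y}\chi(p)p^{-s}\ll\max\{1,y^{\theta-\sigma}\}\,\ell^2\log^2\tau\qquad(0<\sigma\le2).
\end{equation}

\begin{lem}\label{lem:explicit}
Assume GRH for $\chi$. Let $4\le V\le y^{1/4}$ and put
\[
\omega=\frac1{\ell\sqrt y}\bigg(\psi(y,\chi)+\sum_{|\gamma|\le V}\frac{y^\rho}{\rho}\bigg).
\]
If $\sigma\ge1/4$, $|t|\le\sqrt V$ and $t$ is not an ordinate, then
\begin{align}
\sum_{n\le y}\frac{\Lambda(n)\chi(n)}{n^s}&=-\frac{L'}{L}(s,\chi)+\omega\ell y^{1/2-s}+\sum_{|\gamma|\le V}\frac{y^{\rho-s}}{s-\rho}+O\left(|s|y^{1/2-\sigma}\frac{\log V}{V}\right),\label{eq:explicit}\\
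Z(s)&=L(s,\chi)\exp\bigg(\omega y^{1/2-s}+\sum_{|\gamma|\le V}E_1((s-\rho)\ell)+O\left(\tau y^{1/2-\sigma}\frac{\log V}{V}\right)\bigg).\label{eq:hybrid}
\end{align}
If $y$ is regular then $\omega\ll\ell^{-3/4}+\ell^{-1}\log^2V$.
\end{lem}
\begin{proof}
For $\sigma>1$ we have
\[
\sum_{n>y}\frac{\Lambda(n)\chi(n)}{n^s}=-\psi(y,\chi)y^{-s}+s\int_y^\infty\psi(v,\chi)v^{-s-1}dv.
\]
Insert the formula $\psi(v,\chi)=-\sum_{|\gamma|\le H}v^\rho/\rho+O(\log v+vH^{-1}\log^2(vH))$ from \cite[Thm.~12.12]{MV}, and let $H\to\infty$. The right-hand side becomes
\[
-\psi(y,\chi)y^{-s}-\sum_\rho\frac{s\,y^{\rho-s}}{\rho(s-\rho)}+s\int_y^\infty r(v)v^{-s-1}dv,\qquad r(v)\ll\log v.
\]
Away from the zeros, this converges absolutely and locally uniformly in $\sigma>0$, so the identity continues to that half-plane. The integral and the zeros with $|\gamma|>V$ make up the error term in \eqref{eq:explicit}. For the other zeros use $s/(\rho(s-\rho))=1/\rho+1/(s-\rho)$.

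Integrating \eqref{eq:explicit} horizontally from $s$ to $s+\infty$ gives \eqref{eq:hybrid}. The last claim follows from $\sum_{|\gamma|\le V}1/|\rho|\ll\log^2V$.
\end{proof}

\begin{lem}\label{lem:regular}
Assume GRH for $\chi$ and fix $\eta>0$. If $y$ is large and regular and $1/4\le\sigma\le1/2$, then
\[
\sum_{p\le y}\chi(p)p^{-s}\ll(y^{1/2-\sigma}+\log\ell)\tau^\eta.
\]
\end{lem}
\begin{proof}
For $\tau>\ell^{3/\eta}$ this follows from \eqref{eq:crude}. Otherwise take $V=\ell^{6/\eta}$. By continuity we may assume that $t$ is not an ordinate.

Let $w=v+it$ with $\sigma\le v\le2$. By \cite[Lem.~12.6]{MV} we have $(L'/L)(w,\chi)=\sum_{|\gamma-t|\le1}(w-\rho)^{-1}+O(\log\tau)$. Hence \eqref{eq:explicit} gives
\[
\sum_{n\le y}\frac{\Lambda(n)\chi(n)}{n^w}=\sum_{|\gamma-t|\le1}\frac{y^{\rho-w}-1}{w-\rho}+O(\log\tau+\ell y^{1/2-v}).
\]
Each summand on the right has modulus at most $\int_0^\ell e^{(1/2-v)b}db$. Integrating over $v\in[\sigma,2]$ we get $\log Z(s)\ll(y^{1/2-\sigma}+\log\ell)\log\tau$.

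There are $O(\sqrt v/\log v)$ proper prime powers up to $v$. By partial summation they contribute $O(y^{1/2-\sigma}+\log\ell)$ to $\log Z(s)$.
\end{proof}

\subsection{The function $g$}
Given $u\ge1$, define $\xi$ by $\frac12\int_1^2e^{\xi v}dv=u$, and put
\[
J_0=J(-\xi),\qquad f(v)=g(v)e^{\xi v-J_0}.
\]
Then $\xi\asymp\log 2u$, $e^{2\xi}\asymp u\xi$ and $u/2\le J_0\le u$.

\begin{lem}\label{lem:g}
We have $f\ll u^2$, and $f$ is Lipschitz with constant $O(u^4)$ on each of $[1,2]$ and $(2,\infty)$. If $u\notin(2,2+\varepsilon)$ then $f(u)\gg u^{-1/2}$, and $g(u)=(u\log2u)^{-u/2}e^{O(u)}$.
\end{lem}
\begin{proof}
Let $f_1(v)=g_1(v)e^{\xi v}$, so that $f=e^{-J_0}\sum_{k\ge1}f_1^{*k}/k!$. The function $f_1$ has integral $J_0$, and its supremum and total variation are $O(u^2)$. Thus $f_1^{*k}\ll u^2J_0^{k-1}$, and for $k\ge2$ it is Lipschitz on $\mathbb R$ with constant $O(u^4J_0^{k-2})$. Also $f_1'\ll u^4$ on $(1,2)$. This proves the first sentence.

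For $k\ge2$ the function $g_1^{*k}$ is continuous, and positive on $(k,2k)$. So the lower bound for $f(u)$ holds for bounded $u$. For large $u$, Fourier inversion of the terms $k\ge2$ gives
\[
f(u)=\frac1{2\pi}\int_{\mathbb R}e^{-J_0}(e^{J}-1-J)e^{itu}dt,\qquad J=J(-\xi+it).
\]

Let $v_2=\int v^2f_1(v)dv\asymp u$. For $|t|\le1$ we have $J=J_0-itu-v_2t^2/2+O(u|t|^3)$ and $J_0-\Re J\gg ut^2$. This range therefore contributes $(1+o(1))/\sqrt{2\pi v_2}$. For $|t|\ge1$ we have $J\ll u^2/|t|$ and
\[
J_0-\Re J\gg e^{2\xi}\int_{2-1/\xi}^2(1-\cos tv)\,dv\gg\frac{e^{2\xi}}{\xi^3}\gg\frac u{\xi^2}.
\]
Since $|e^J-1-J|\le|J|^2\max\{1,e^{\Re J}\}$, this range contributes $O(u^4e^{-cu/\xi^2})$ for some $c>0$. The estimate for $g$ follows from $g(u)=f(u)e^{J_0-\xi u}$.
\end{proof}

\section{The Euler product to the left of the critical line}\label{sec:euler}
In this section and the next we assume GRH for $\chi$. Let $X$ be large and put
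\[
\lambda=\log\log X,\qquad T=\exp(\lambda^4),\qquad V=T^4.
\]
We take $x\in[X,2X]$ and a regular $y$ with $1+\varepsilon\le u\le2\lambda^2$, and we work on the line $\sigma=1/2-\xi/\ell$. Uniformly in these ranges,
\begin{equation}\label{eq:sizes}
\log\ell\sim\lambda,\qquad 1\ll\xi\le\lambda,\qquad e^\xi\ll\lambda^2,\qquad \frac{e^\xi}{\xi}\ll\sqrt{\frac u{\log2u}}=o(\log\ell),\qquad\omega\ll\ell^{-3/4}.
\end{equation}
Let $r=\lambda^{-4}$ and define
\begin{align*}
M(t)&=\max\left\{|L(w,\chi)|:\ |\Re w-1/2|\le r,\ \lfloor t\rfloor-1\le\Im w\le\lfloor t\rfloor+2\right\},\\
d(t)&=\min\left\{\ell,\ 1+\ell\min_\gamma|t-\gamma|\right\}.
\end{align*}

\begin{lem}\label{lem:M}
We have
\[
\int_{-T^2}^{T^2}\frac{M(t)}{\tau}dt\ll\ell^{o(1)},\qquad
\int_{-T^2}^{T^2}\frac{M(t)}{\tau}\left(\frac1{d(t)}+\frac1{1+\ell|t|}\right)dt\ll\ell^{-1+o(1)}.
\]
\end{lem}
\begin{proof}
Let $|v-1/2|\le2r$ and $2\le H\le T^3$. For $|t|\le H$ we have $L(v+it,\chi)=\sum_{n\le qH}\chi(n)n^{-v-it}+O(1)$. Since $H^r\ll1$, the mean value theorem for Dirichlet polynomials gives $\int_{-H}^H|L(v+it,\chi)|^2dt\ll H\log H$.

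By subharmonicity, for integers $n$,
\[
M(n)\ll r^{-2}\int_{1/2-2r}^{1/2+2r}\int_{n-2}^{n+3}|L(v+it,\chi)|\,dt\,dv.
\]
Cauchy--Schwarz and a dyadic decomposition now bound the first integral by $\lambda^{O(1)}$.

The function $M$ is constant on each $[n,n+1)$. On such an interval $1/d(t)+1/(1+\ell|t|)$ has integral $O(\lambda^4\ell^{-1}\log\ell)$, because $O(\lambda^4)$ ordinates lie within distance $1$ of it. This gives the second bound.
\end{proof}

Write $z_\rho=(s-\rho)\ell=-\xi+i(t-\gamma)\ell$ and
\[
B(s)=\omega y^{1/2-s}+\sum_{|\gamma|\le V}\frac{y^{\rho-s}}{(s-\rho)\ell}.
\]
The product $L(s,\chi)B(s)$ is entire. The next lemma is the main estimate of the paper.

\begin{lem}\label{lem:key}
If $|t|\le T^2$ and $t$ is not an ordinate, then
\begin{align}
Z(s)-L(s,\chi)(1+B(s))&\ll M(t)\ell^{o(1)}\left(\frac1{\ell^{3/2}}+\frac1{\ell\,d(t)}\right),\label{eq:key1}\\
Z(s)-L(s,\chi)&\ll M(t)\ell^{-3/4+o(1)}.\label{eq:key2}
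\end{align}
\end{lem}
\begin{proof}
Write $M=M(t)$ and $d=d(t)$. We first bound $E_1$ on the line $\Re z=-\xi$, off the real axis:
\begin{equation}\label{eq:E1}
E_1(z)\ll\frac{e^\xi}{|z|},\qquad\text{and}\qquad E_1(z)=\frac{e^{-z}}z+O\left(\frac{e^\xi}{|z|^2}\right)\quad\text{if }|\Im z|\ge1.
\end{equation}
For $|\Im z|\ge1$, integrate by parts along the ray $z+v$, $v\ge0$, and use $|z+v|\ge|z|/(1+v)$. For $|\Im z|<1$, use $E_1(z)=\int_0^1(1-e^{-zv})dv/v-\log z+O(1)$.

Every zero has $|z_\rho|\gg d$. Counting zeros in unit intervals we get
\begin{equation}\label{eq:B}
\sum_{|\gamma|\le V}\frac1{|z_\rho|}\ll\frac{\lambda^4}d+\frac{\lambda^8}\ell\ll\frac{\lambda^8}d,\qquad\text{and so}\qquad B(s)\ll\frac{\lambda^2}{\ell^{3/4}}+\frac{\lambda^{10}}d.
\end{equation}

Next suppose that $\xi/\ell\le h\le r/4$ and that $m$ zeros $\rho_1,\dots,\rho_m$ satisfy $|\gamma-t|\le h$. Apply the maximum principle to $L(w,\chi)/\prod_j(w-\rho_j)$ on the disc $|w-1/2-it|\le r$. Since $|s-\rho_j|\le2h$, it gives
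\begin{equation}\label{eq:schwarz}
|L(s,\chi)|\le M(3h/r)^m.
\end{equation}
The choice $h=\lambda d/\ell$ yields
\begin{equation}\label{eq:Lsmall}
L(s,\chi)\ll M\min\{1,\lambda^5d/\ell\}.
\end{equation}
Indeed, this is trivial if $h>r/4$, and otherwise $m\ge1$. By \eqref{eq:B} and \eqref{eq:Lsmall} we have $L(s,\chi)B(s)\ll M\ell^{-3/4+o(1)}$. So \eqref{eq:key2} follows from \eqref{eq:key1}, which we prove in two cases.

Suppose $d\ge\lambda^{10}$. Then $B(s)\ll1$ and $|\Im z_\rho|\ge1$ for all $\rho$. By \eqref{eq:hybrid}, \eqref{eq:E1} and \eqref{eq:B},
\[
\frac{Z(s)}{L(s,\chi)}=\exp\left(B(s)+O\left(\frac{\lambda^{10}}{d^2}+\frac1T\right)\right)=1+B(s)+O\left(\frac{\lambda^4}{\ell^{3/2}}+\frac{\lambda^{20}}{d^2}\right).
\]
Multiplying by $L(s,\chi)$ and using \eqref{eq:Lsmall} gives \eqref{eq:key1}.

Suppose $d<\lambda^{10}$. Take $h=\lambda^{10}/\ell$ in \eqref{eq:schwarz}, so that $m\ge1$. The zeros with $|\gamma-t|>h$ contribute $O(\lambda^2(\lambda^{-6}+\lambda^8/\ell))=O(1)$ to the exponent in \eqref{eq:hybrid}. Each of the other $m$ zeros contributes $O(e^\xi/\xi)=o(\log\ell)$. Hence
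\[
Z(s)\ll M\left(3\lambda^{14}\ell^{-1+o(1)}\right)^m\ll M\ell^{-1+o(1)},
\]
however large $m$ is. By \eqref{eq:B} and \eqref{eq:Lsmall}, the same bound holds for $L(s,\chi)(1+B(s))$. Since $d=\ell^{o(1)}$, we obtain \eqref{eq:key1}.
\end{proof}

\begin{lem}\label{lem:squares}
Let $|t|\le T^2$ and write $J=J((s-1/2)\ell)$. Then
\[
L(s,\chi;y)=Z(s)e^{\delta_\chi J}(1+O(1/T)),\qquad e^J-1\ll\frac{\lambda^4e^{J_0}}{1+\ell|t|}.
\]
\end{lem}
\begin{proof}
The terms $k\ge3$ in \eqref{eq:split} contribute $O(y^{1/3-\sigma})$, as one sees by separating $p\le y^{1/3}$ from $p>y^{1/3}$. By the prime number theorem in progressions modulo $q$ and partial summation,
\[
\frac12\sum_{\sqrt y<p\le y}\frac{\chi(p)^2}{p^{2s}}=\frac{\delta_\chi}2\int_{\sqrt y}^y\frac{dv}{v^{2s}\log v}+O\left(\tau e^{2\xi}e^{-c\sqrt\ell}\right)=\delta_\chi J+O(1/T).
\]
Finally $|J|\le J_0$ and $J\ll e^{2\xi}/(1+\ell|t|)$, while $|e^J-1|\le|J|e^{J_0}$.
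\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\subsection{Character sum estimates}
We use two kernels $K$, each paired with an increasing weight $W$ that satisfies $\int_0^\infty W(v)v^{-s-1}dv=K(s)$ for $\sigma>0$:
\begin{align}
K(s)&=\frac{e^{s^2/T^2}}s,&W(v)&=\frac T{2\sqrt\pi}\int_{-\infty}^{\log v}e^{-T^2b^2/4}db;\label{eq:gauss}\\
K(s)&=\Gamma(s),&W(v)&=e^{-1/v}.\label{eq:gamma}
\end{align}
Let
\[
\Psi_K(x,y;\chi)=\sum_{P(n)\le y}\chi(n)W(x/n),\qquad S_K(x)=\sum_{n\ge1}\chi(n)W(x/n).
\]
Partial summation gives $|S_K(x)|\le qW(x)\le q$. For $1/4\le\sigma\le1/2$ both kernels satisfy $K(s)\ll1/\tau$, and $K(s)\ll e^{-|t|}$ if $|t|\ge T^2$.

\begin{proposition}\label{prop:smooth}
Let $x$ and $y$ be as in \S\ref{sec:euler}, with $u\notin(2,2+\varepsilon)$. For the kernel \eqref{eq:gamma} assume also $u\notin(2-\varepsilon,2]$. Then
\[
\Psi_K(x,y;\chi)=K(1/2)\frac{g(u)\sqrt x}{\ell}\left(\delta_\chi L(1/2,\chi)+O(\ell^{-1/2+o(1)})\right).
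\]
\end{proposition}
\begin{proof}
Put $\Delta=x^\sigma e^{J_0}$. Then $\Delta f(u)=g(u)\sqrt x$ and $\Delta=\sqrt x\,T^{-o(1)}$. By Lemma~\ref{lem:g}, errors of size $\Delta\ell^{-3/2+o(1)}$ are acceptable. We start from
\[
\Psi_K(x,y;\chi)=\frac1{2\pi i}\int_{(\sigma)}L(s,\chi;y)x^sK(s)\,ds.
\]
By \eqref{eq:crude} we have $\log L(s,\chi;y)\ll\ell^3\log^2\tau$. So the range $|t|>T^2$ contributes $O(\sqrt xe^{-T^2/2})$.

For $|t|\le T^2$ we use Lemma~\ref{lem:squares} and, with $L=L(s,\chi)$, the identity
\[
Ze^{\delta_\chi J}=L(1+B)+\delta_\chi L(e^J-1)+\big(Z-L(1+B)\big)+\delta_\chi(Z-L)(e^J-1).
\]
By Lemmas~\ref{lem:M}, \ref{lem:key} and \ref{lem:squares}, the last two terms contribute $O(\Delta\ell^{-3/2+o(1)})$. So does the factor $1+O(1/T)$, because $Z\ll M(t)$. In the first two terms we extend the integration to the whole line, at negligible cost. Thus
\[
\Psi_K(x,y;\chi)=I_1+\delta_\chi I_2+O(\Delta\ell^{-3/2+o(1)}),
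\]
where
\[
I_1=\frac1{2\pi i}\int_{(\sigma)}L(1+B)x^sK(s)\,ds,\qquad I_2=\frac1{2\pi i}\int_{(\sigma)}L(e^J-1)x^sK(s)\,ds.
\]

The integrand of $I_1$ is holomorphic in $\Re s>0$. Moving to $\Re s=1/4$ gives
\[
I_1\ll T^{O(1)}(xy)^{1/4}\ll x^{1/2-\varepsilon/8}.
\]

For $I_2$ we insert \eqref{eq:J} and substitute $v=u-w/\ell$:
\[
I_2=\int_0^\infty g(v)y^{v/2}S_K(x/y^v)\,dv=\frac\Delta\ell\int_{\mathbb R}f(u-w/\ell)e^{-\sigma w}S_K(e^w)\,dw.
\]
Lemma~\ref{lem:g} gives $f(u-w/\ell)=f(u)+O(u^4|w|/\ell)$. Here we use the Lipschitz bound for $|w|<\varepsilon\ell$, and the bound $f\ll u^2$ otherwise. The only exception is $w<0$ with $u\in(2-\varepsilon,2]$. In that case the kernel is \eqref{eq:gauss}, and the whole range $w<0$ contributes $O(u^2/T)$ to the last integral. Finally,
\[
\int_{\mathbb R}e^{-\sigma w}S_K(e^w)\,dw=K(\sigma)L(\sigma,\chi)=K(1/2)L(1/2,\chi)+O(\xi/\ell).
\]
Hence $I_2=\Delta\ell^{-1}\big(f(u)K(1/2)L(1/2,\chi)+O(\ell^{-1+o(1)})\big)$, as required.
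\end{proof}

We now remove the smoothing, for all $y$ at once.

\begin{proposition}\label{prop:unsmooth}
Let $K$ be the kernel \eqref{eq:gauss}. For $x\in[X,2X]$ outside a set of measure $O(XT^{-1/10})$,
\[
\sup_{X^{1/(2\lambda^2)}\le y\le2X}|\Psi(x,y;\chi)-\Psi_K(x,y;\chi)|\ll\sqrt X\,T^{-1/20}.
\]
\end{proposition}
\begin{proof}
Given a Dirichlet polynomial $U$, write $L(s,\chi)U(s)=\sum c(n)n^{-s}$ and
\[
\mathcal R[U](x)=\sum_{n\ge1}c(n)\big(\mathbf 1_{n\le x}-W(x/n)\big).
\]
This is linear in $U$ and bounded in $x$. Its Mellin transform in $\Re s>0$ is $L(s,\chi)U(s)(1/s-K(s))$. On $\Re s=1/2$ we have $1/s-K(s)\ll1/(T+|t|)$ and $L(s,\chi)\ll\tau^{1/4}$. By Plancherel's theorem,
\begin{equation}\label{eq:plancherel}
\int_X^{2X}|\mathcal R[U](x)|^2dx\ll X^2\int_{\mathbb R}\frac{\tau^{1/2}|U(1/2+it)|^2}{(T+|t|)^2}dt.
\end{equation}

Let $N=\lceil4X\rceil$ and $k_0=\lceil3\lambda^2\rceil$, so that $y^{k_0}>N$. Take
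\[
U_y(s)=\sum_{0\le k\le k_0}(-1)^k\sum_{y<p_1<\dots<p_k\le N}\frac{\chi(p_1\cdots p_k)}{(p_1\cdots p_k)^s}.
\]
By inclusion--exclusion, the corresponding $c(n)$ equals $\chi(n)\mathbf 1_{P(n)\le y}$ for $n\le N$, and $|c(n)|\le n$ for all $n$. The Gaussian decay of $W$ then gives
\[
\Psi(x,y;\chi)-\Psi_K(x,y;\chi)=\mathcal R[U_y](x)+O(1).
\]

Let $Q_j(s)=\sum_{y<p\le N}\chi(p)^jp^{-js}$. By Newton's identities, the $k$th term of $U_y$ is the average over $\pi\in S_k$ of $\pm\prod Q_j(s)$, where $j$ runs over the cycle lengths of $\pi$. So $U_y$ is a linear combination of products of at most $k_0$ factors $Q_j$. The coefficients do not depend on $y$, and their moduli sum to at most $k_0+1$.

To separate $y$, take the trapezoidal function that equals $1$ on $[\log(\lfloor y\rfloor+1),\log N]$ and vanishes outside the $1/(2N)$-neighbourhood of this interval. Fourier inversion gives
\[
Q_j(s)=\int_{\mathbb R}\nu_y(v)Q_j(s,v)\,dv,\qquad Q_j(s,v)=\sum_{p\le N}\chi(p)^jp^{-js-iv},
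\]
where $|\nu_y(v)|\le\nu(v):=C\min\{\log X,1/|v|,X/v^2\}$ with $C$ absolute. Neither $\nu$ nor $Q_j(s,v)$ depends on $y$. We have
\[
\int_{\mathbb R}\nu(v)\log^2(|v|+2)\,dv\ll\log^3X,\qquad Q_j(1/2+it,v)\ll\log^2X\,\log^2\tau\,\log^2(|v|+2).
\]
The second bound follows from \eqref{eq:crude} for $j=1$ and is trivial for $j\ge2$.

We bound each $|\nu_y|$ by $\nu$, use Minkowski's inequality, and apply \eqref{eq:plancherel} to each product of the $Q_j(s,v)$. Since $\log^{4m}\tau\le(16k_0)^{4k_0}\tau^{1/4}$ for $m\le k_0$, we obtain
\[
\bigg(\int_X^{2X}\sup_y|\mathcal R[U_y](x)|^2dx\bigg)^{1/2}\ll X(\log X)^{O(k_0)}\bigg(\int_{\mathbb R}\frac{\tau^{3/4}dt}{(T+|t|)^2}\bigg)^{1/2}\ll XT^{-1/8+o(1)}.
\]
Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Conclusion of proof}
Let $\mathcal E$ be the union of the exceptional sets in Proposition~\ref{prop:unsmooth}, over the nonprincipal $\chi\bmod q$ and the large $X=2^j$. It has the required size.

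Let $x\notin\mathcal E$ and $y$ be as in the theorem. Since $g(u)/\ell=T^{-o(1)}$ and $K(1/2)=2+O(T^{-2})$, the two propositions give
\[
\Psi(x,y;\chi)=\frac{2g(u)\sqrt x}{\ell}\left(\delta_\chi L(1/2,\chi)+O((\log x)^{-1/3})\right).
\]
Multiplying by $(\overline{\chi(a)}-\overline{\chi(b)})/\phi(q)$ and summing over $\chi$ proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:density}, choose $\varepsilon$ so that the given $u$ is admissible. By \eqref{eq:irregular}, the number $x^{1/u}$ is regular for all $x\in[X,2X]$ outside a set of measure $O(X(\log X)^{-1/2})$. As $g(u)>0$, the corollary follows. \qed

\section{Chebyshev's weight}\label{sec:abel}
\subsection{Preparation}
Let $\zeta(s,y)=\prod_{p\le y}(1-p^{-s})^{-1}$ and $\Phi(s)=\log\zeta(s,y)$, and define $\alpha>0$ by $\Phi'(\alpha)=-\log x$. Suppose that $x$ is large and
\begin{equation}\label{eq:range}
y\ge(\log x)^{1+\varepsilon},\qquad u\ge(\log\log x)^2.
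\end{equation}
We quote the following from Hildebrand and Tenenbaum \cite[Lems.~2--4 and 8]{HT}:
\begin{gather}
\alpha\gg1,\qquad y^{1-\alpha}\asymp u\log u,\qquad(-1)^k\Phi^{(k)}(\alpha)\asymp u\ell^k\quad(1\le k\le3),\label{eq:HT1}\\
\zeta(\alpha+it,y)\ll\zeta(\alpha,y)\exp\left(-cu\min\{\ell^2t^2,(\log u)^{-2}\}\right)\qquad(|t|\le2y).\label{eq:HT2}
\end{gather}
Comparing terms shows that $\Phi^{(k)}(s)\ll u\ell^k$ for $1\le k\le3$ and $|\Re s-\alpha|\le2/\ell$. It also shows that $\Phi(\alpha)\gg|\Phi'(\alpha)|/\ell=u$.

Put $\sigma_0=\alpha/2$ and $R(s)=\log L(s,\chi;y)-\delta_\chi\Phi(2s)/2$. For $|\sigma-\sigma_0|\le1/\ell$, expanding the logarithms gives
\begin{equation}\label{eq:R}
R(s)=\sum_{p\le y}\frac{\chi(p)}{p^s}+\frac{1-\delta_\chi}2\sum_{p\le y}\frac{\chi(p)^2}{p^{2s}}+O(u^{1-c})
\end{equation}
with $c=c(\varepsilon)>0$. Indeed, the error is $O(1+\sum_{p\le y}p^{-3\sigma_0})$. This is $O(1)$ if $\sigma_0>2/5$. Otherwise $u=y^{1-2\sigma_0+o(1)}\ge y^{1/6}$, and the error is $O(\ell(1+y^{1-3\sigma_0}))=O(u^{1-c})$.

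\begin{lem}\label{lem:saddle}
Assume \eqref{eq:range}. Suppose that for some fixed $\eta\in(0,1/4)$ we have
\begin{equation}\label{eq:hyp}
R(s)\ll u^{1-2\eta}\tau^\eta\qquad(|\sigma-\sigma_0|\le1/\ell).
\end{equation}
If $\chi$ is real then $F(x,y;\chi)$ is positive and equals $x^{\sigma_0}\exp(\Phi(\alpha)/2+O(u^{1-\eta}))$. Otherwise $F(x,y;\chi)\ll x^{\sigma_0}\exp(O(u^{1-\eta}))$.
\end{lem}
\begin{proof}
Let $H(s)=s\log x+\log L(s,\chi;y)$, so that $F(x,y;\chi)=\frac1{2\pi i}\int_{(\sigma)}\Gamma(s)e^{H(s)}ds$. In the strip we have $\Gamma(s)\ll e^{-3|t|/2}$. Treating $\tau\le u$ and $\tau>u$ separately, we deduce from \eqref{eq:hyp} that
\begin{equation}\label{eq:GR}
\Gamma(s)e^{R(s)}\ll\exp(O(u^{1-\eta})-|t|).
\end{equation}
This settles the case of nonreal $\chi$.

Let $\chi$ be real, so that $H(s)=s\log x+\Phi(2s)/2+R(s)$. By Cauchy's estimates, $R^{(k)}(s)\ll u^{1-2\eta}\ell^k$ for $k\le3$ and $|s-\sigma_0|\le1/(2\ell)$. Thus $H'''\ll u\ell^3$ on this disc, and
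\[
H'(\sigma_0)=R'(\sigma_0)\ll u^{1-2\eta}\ell,\qquad H''(\sigma_0)\asymp u\ell^2.
\]
Since $H$ is real on the real axis, there is a real $\sigma_1=\sigma_0+O(u^{-2\eta}/\ell)$ with $H'(\sigma_1)=0$. Passing from $\sigma_0+it$ to $\sigma_1+it$ changes both $s\log x$ and $\Phi(2s)$ by $O(u^{1-2\eta})$. In particular,
\[
H(\sigma_1)=\sigma_0\log x+\Phi(\alpha)/2+O(u^{1-2\eta}).
\]

We integrate on $\sigma=\sigma_1$. For $|t|\le c_1/\ell$, with $c_1$ a small constant, we have $H(s)=H(\sigma_1)-H''(\sigma_1)t^2/2+O(u\ell^3|t|^3)$. By Laplace's method this range contributes
\[
(1+o(1))\frac{\Gamma(\sigma_1)e^{H(\sigma_1)}}{\sqrt{2\pi H''(\sigma_1)}}\asymp\frac{e^{H(\sigma_1)}}{\ell\sqrt u}.
\]
For $c_1/\ell<|t|\le y$ we use \eqref{eq:HT2} and \eqref{eq:GR}. For $|t|>y$ we use \eqref{eq:GR}, the trivial bound $|\zeta(\alpha+2it,y)|\le\zeta(\alpha,y)$, and $y\ge u$. Together these ranges contribute $O(\exp(H(\sigma_1)-cu/\log^2u))$. Since $\log\ell\le\sqrt u$ by \eqref{eq:range}, this is negligible and the lemma follows.
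\end{proof}

\subsection{Proof of Theorem~\ref{thm:abel}}
For $u\le(\log\log x)^2$, apply Proposition~\ref{prop:smooth} with $K=\Gamma$ and use orthogonality. Now assume \eqref{eq:range}.

We claim that the terms of \eqref{eq:R} involving prime sums are $O(u^{2/3}\tau^\eta)$ for any fixed $\eta>0$. If $\sigma_0\le2/5$ then $\ell\ll\log u$, and the claim follows from \eqref{eq:crude} and \eqref{eq:HT1}. If $\sigma_0>2/5$, we apply Lemma~\ref{lem:regular} and \eqref{eq:HT1} to the first sum. The second sum is present only when $\chi^2$ is nonprincipal, and then it is $O(\log^2\tau)$ by \eqref{eq:twisted} and partial summation. So \eqref{eq:hyp} holds for a small $\eta$.

We have
\[
\phi(q)\big(F(x,y;q,a)-F(x,y;q,b)\big)=\sum_{\chi\text{ nonprincipal}}\big(\overline{\chi(a)}-\overline{\chi(b)}\big)F(x,y;\chi).
\]
By Lemma~\ref{lem:saddle} the real characters give nonnegative terms. At least one of them has $\chi(b)=-1$. Its term exceeds the total from the nonreal characters, because $\Phi(\alpha)\gg u$. \qed

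\subsection{Proof of Theorem~\ref{thm:equiv}}
Let $\theta=1/2+1/(2A)$. Assume (i), and let $x$ and $y$ be as in (ii). By \eqref{eq:HT1} we have $y^{1-2\sigma_0}\asymp\log x=u^{1+o(1)}$. Therefore
\[
y^{\theta-\sigma_0}=y^{1/2-\sigma_0}y^{1/(2A)}\ll(\log x)^{1-\varepsilon/(2A)}.
\]
Now \eqref{eq:crude} and \eqref{eq:R} give \eqref{eq:hyp} for a small $\eta$, and Lemma~\ref{lem:saddle} gives (ii).

Conversely, assume (ii) and suppose that (i) fails. Fix $\beta>\theta$ such that $L(s,\chi)$ has a zero with real part exceeding $\beta$. Put
\[
\sigma=\frac12-\frac1{2A},\qquad G_y(t)=\sum_{p\le y}\chi(p)p^{-\sigma-it}.
\]
Then $\beta-\sigma>1/A$ and
\begin{equation}\label{eq:logL}
\log L(\sigma+it,\chi;y)=G_y(t)+O(y^{1/A}).
\end{equation}

We first show that there are arbitrarily large $y$ with
\begin{equation}\label{eq:omega}
G_y(0)<-y^{\beta-\sigma}.
\end{equation}
If not, then $G_y(0)+Cy^{\beta-\sigma}\ge0$ for some $C$ and all $y\ge1$. For $\Re w>1$,
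\[
\int_1^\infty\big(G_y(0)+Cy^{\beta-\sigma}\big)y^{\sigma-w-1}dy=\frac{\log L(w,\chi)+h(w)}{w-\sigma}+\frac C{w-\beta},
\]
where $h$ is holomorphic in $\Re w>1/2$. The zero of $L$ forces the abscissa of convergence $w_0$ of the integral to exceed $\beta$. By Landau's lemma \cite[Lem.~15.1]{MV} the point $w_0$ is a singularity, so $L(w_0,\chi)=0$. The right-hand side then tends to $-\infty$ as $w\to w_0^+$, although the integrand is nonnegative. This proves \eqref{eq:omega}.

Choose $\varepsilon>0$ so small that
\[
1+\varepsilon<A-\varepsilon,\qquad\kappa:=\frac1{A-\varepsilon}<\beta-\sigma,\qquad\frac1{1+\varepsilon}>1-\frac\sigma2.
\]
Take a large $y$ satisfying \eqref{eq:omega}. Then $0<L(\sigma,\chi;y)\le1$ by \eqref{eq:logL}. Write $F(x)=F(x,y;\chi)$, $x_0=\exp(y^\kappa)$ and $x_1=\exp(y^{1/(1+\varepsilon)})$.

By (ii), $F$ is positive on $[x_0,x_1]$. For $x<x_0$ we use $|F(x)|\le x$. For $x>x_1$ we use $e^{-n/x}\le(x/n)^{\sigma/2}$, which gives $|F(x)|\le x^{\sigma/2}\exp(O(y^{1-\sigma/2}))$. It follows that
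\[
\int_0^\infty\max\{-F(x),0\}x^{-\sigma-1}dx\ll x_0.
\]
The Mellin transform of $F$ is $\Gamma(s)L(s,\chi;y)$. Hence, for all real $t$,
\[
|\Gamma(\sigma+it)L(\sigma+it,\chi;y)|\le\int_0^\infty|F(x)|x^{-\sigma-1}dx=\Gamma(\sigma)L(\sigma,\chi;y)+O(x_0)\ll x_0.
\]
Stirling's formula and \eqref{eq:logL} turn this into the one-sided bound
\begin{equation}\label{eq:onesided}
\Re G_y(t)\le2|t|+O(y^\kappa).
\end{equation}

Let $k(t)=(\sin(t/6)/(t/6))^4$. Its Fourier transform is supported in $[-2/3,2/3]$, and $2/3<\log2$. So $\int k(t)\Re G_y(t)\,dt=0$, and \eqref{eq:onesided} gives
\[
\int_{\mathbb R}k(t)|\Re G_y(t)|\,dt=2\int_{\mathbb R}k(t)\max\{\Re G_y(t),0\}\,dt\ll y^\kappa.
\]
The Fourier transform of $k\,\Re G_y$ is therefore $O(y^\kappa)$, and it is supported in $[-\ell-1,\ell+1]$. Fourier inversion at $t=0$ yields $G_y(0)\ll\ell y^\kappa$. Since $\kappa<\beta-\sigma$, this contradicts \eqref{eq:omega}. \qed

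\end{document}
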